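# Exact position distribution of a quantum dark soliton in a hard wall box

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repulsive bosons between two hard walls are described by Gaudin's Bethe ansatz. Simulations with six and seven particles have indicated that the eigenstate with all quantum numbers equal to 2 contains one dark soliton. We determine the structure of this state for $N\to\infty$ at weak coupling $\gamma$, in a box whose length $L$ is much larger than the healing length $\xi$. We prove that almost every measurement of the particle positions shows a black soliton of hyperbolic tangent shape, and we find the distribution of its position. The soliton leaves the centre of the box at the threshold $L/\xi=\ln(1/\gamma)+O(1)$. At the threshold its position follows the ground state of a modified Mathieu operator, which gives the exact filling of the notch. Beyond it the soliton spreads like a free particle in a shortened box.

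## I. Introduction

Dark solitons are density notches, accompanied by a phase jump, that keep their shape in a nonlinear medium. In a Bose-Einstein condensate they solve the Gross-Pitaevskii equation (GPE) [1], and they have been observed in ultracold gases [2]. Between hard walls the stationary solutions are elliptic functions, which reduce to products of hyperbolic tangents in a long box [3].

The GPE gives the soliton a definite position. In a quantum gas the position fluctuates, and the notch in the average density fills up. This greying has been described by Bogoliubov theory [4] and by quantizing the position as a collective coordinate [5,6]. Both approaches start from a classical soliton. Bogoliubov theory around excited mean-field solutions has also been justified in a mean-field limit with a fixed energy functional [7].

The Lieb-Liniger model [8] allows one to start from exact eigenstates instead. On a ring, solitons have been linked to type II excitations through wave packets, simulated measurements and dispersion relations [9–13]. A recent study conjectures the large-$N$ form of such packets at fixed $L/\xi$ [14]. Near the edge of the Fermi sea the excitation spectrum has been related to that of the quantum Toda chain [15].

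The eigenstates in a box were found by Gaudin [16]. Syrwid and Sacha [17,18] proposed that the state with all quantum numbers equal to $j$ contains $j-1$ dark solitons. They supported this by simulations for $N=6,7$, and observed that the notch fills as the repulsion grows. Their systems were too small to satisfy both $\gamma\ll1$ and $\xi\ll L$, so the hyperbolic tangent profile could not be seen. In the thermodynamic limit, energies in the box have been compared with those of solitons [19], but energies do not determine the spatial structure.

The aim of this paper is to solve the single-soliton case, $j=2$, in the regime $\gamma\ll1$, $\xi\ll L$. We prove that the soliton is present and obtain the limiting distribution of its position. The main tool is a positive conserved quantity that acts as the Hamiltonian of the soliton alone. No collective coordinate is assumed.

## II. Lieb-Liniger model

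In units $2m=\hbar=1$, the Hamiltonian of $N$ bosons in the box $[0,L]$ is

$$H=\int_0^L dx\,\big[\partial_x\hat\psi^\dagger\partial_x\hat\psi+c\,\hat\psi^{\dagger2}\hat\psi^2\big],\qquad c>0,\qquad \gamma=cL/N. \tag{1}$$

### A. Gaudin's solution

For $x_1\le\dots\le x_N$ the eigenfunctions, written from the right wall, are [16]

$$\Psi\propto\sum_{\epsilon,P}\epsilon_1\cdots\epsilon_N\prod_{l<l'}\Big(1+\frac{ic}{q_l+q_{l'}}\Big)\Big(1+\frac{ic}{q_{Pl}-q_{Pl'}}\Big)\,e^{i\sum_l q_{Pl}(x_l-L)}. \tag{2}$$

Here $q_l=\epsilon_lk_l$, $\epsilon_l=\pm1$, and $P$ runs over permutations. The quasimomenta $0<k_1<\dots<k_N$ are the unique solution [20] of

$$Lk_l=\pi n_l+\sum_{l'\ne l}\Big[\arctan\frac{c}{k_l-k_{l'}}+\arctan\frac{c}{k_l+k_{l'}}\Big], \tag{3}$$

and the energy is $\sum_l k_l^2$. Throughout, $\Psi$ is the normalized *first collective excitation*, $n_1=\dots=n_N=2$.

### B. Long box at weak coupling

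A black soliton expels the particles from a length $2\xi$, and each wall from a length $\xi$. We therefore define the background density $n_0$ and the healing length $\xi=(cn_0)^{-1/2}$ by $N=n_0(L-4\xi)$, and put

$$\ell=\frac L\xi=2+\sqrt{4+cNL},\qquad h=c\xi=\frac{\ell-4}{N},\qquad \Lambda=\frac{16\,e^{-\ell}}{h^2}. \tag{4}$$

Note that $h^2=\gamma(1-4/\ell)$. From now on $\xi=1$, so that $c=h$ and $L=\ell$. The field $\hat u=\hat\psi/\sqrt{n_0}$ obeys $[\hat u(x),\hat u^\dagger(y)]=h\,\delta(x-y)$. We study the limit

$$N\to\infty,\qquad \ell\to\infty,\qquad \ln\ell/\ln N\to0. \tag{5}$$

Let $\varepsilon=h+e^{-\ell}$. A quantity is *negligible* if it is $O(\varepsilon^a)$ for some constant $a>0$, and $\simeq$ means equality up to a negligible term. By (5), a negligible quantity stays negligible when multiplied by a power of $\ell$. The constants $a$ and $C$ may change from line to line.

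### C. A positive conserved quantity

The monodromy matrix of an interval $[x,y]$ is the normal-ordered solution of [21]

$$\partial_y\hat T=\;:\!\begin{pmatrix}-i\lambda/2&\hat u^\dagger(y)\\ \hat u(y)&i\lambda/2\end{pmatrix}\hat T\!:\,,\qquad \hat T(x,x;\lambda)=1,\qquad \hat T=\begin{pmatrix}\hat A&\hat B\\ \hat C&\hat D\end{pmatrix}. \tag{6}$$

We use one known result, Sklyanin's algebraic Bethe ansatz with boundaries [22]. For the whole box, the operator

$$\hat D(-\lambda)\hat A(\lambda)+\hat A(-\lambda)\hat D(\lambda)-\hat C(-\lambda)\hat B(\lambda)-\hat B(-\lambda)\hat C(\lambda)$$

has $\Psi$ as an eigenvector. Its eigenvalue is the even entire function $t$ given by

$$2\lambda\,t(\lambda)Q(\lambda)=(2\lambda-ih)e^{-i\ell\lambda}Q(\lambda+ih)+(2\lambda+ih)e^{i\ell\lambda}Q(\lambda-ih), \tag{7}$$

where $Q(\lambda)=\prod_l(\lambda^2-k_l^2)$. Sklyanin's eigenvector is $\prod_l[\hat B(k_l)\hat D(-k_l)-\hat B(-k_l)\hat D(k_l)]|0\rangle$. Commuting the $\hat D$'s to the right [23] turns it into

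$$\sum_\epsilon\prod_l\epsilon_le^{-iq_l\ell/2}\prod_{l<l'}\Big(1+\frac{ih}{q_l+q_{l'}}\Big)\hat B(q_1)\cdots\hat B(q_N)|0\rangle,$$

and inserting the Bethe wave functions of the last vectors [21] gives (2). A lattice version is treated in Ref. [24].

Now set $\lambda=0$, so that $\hat D=\hat A^\dagger$ and $\hat C=\hat B^\dagger$. We differentiate products of $\hat T^\dagger$ and $\hat T$ with respect to the endpoints. Terms linear in the field vanish, because $\sigma_3$ anticommutes with off-diagonal matrices. The commutator of the fields contributes one more term (the quantum Itô rule [25]), which is $h\sigma_-\sigma_3\sigma_+$ at the right endpoint and $h\sigma_+\sigma_3\sigma_-$ at the left one. This gives

$$\partial_y\big[e^{h(y-x)/2}\hat T^\dagger\sigma_3\hat T\big]=\tfrac h2e^{h(y-x)/2}\hat T^\dagger\hat T,\qquad \partial_x\big[e^{h(y-x)/2}\operatorname{tr}\sigma_3\hat T^\dagger\hat T\big]=\tfrac h2e^{h(y-x)/2}\operatorname{tr}\hat T^\dagger\hat T.$$

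Integrating twice,

$$e^{h(y-x)/2}\big(\hat A^\dagger\hat A+\hat D^\dagger\hat D-\hat B^\dagger\hat B-\hat C^\dagger\hat C\big)=2-\frac{h^2}4\iint_{x<x'<y'<y}e^{h(y'-x')/2}\operatorname{tr}\hat T^\dagger\hat T(y',x'). \tag{8}$$

For the whole box the bracket is Sklyanin's operator at $\lambda=0$. Writing $\|\hat T\Psi\|^2$ for the sum over the four entries, we obtain

$$\mathcal M:=\iint_{0<x<y<\ell}e^{h(y-x)/2}\,\|\hat T(y,x)\Psi\|^2\,dx\,dy=\frac4{h^2}\big[2-e^{h\ell/2}t(0)\big]. \tag{9}$$

The left side of (9) contains spatial information, while the right side depends only on the quasimomenta. We put $E=h^2\Lambda^2\mathcal M$.

## III. Analysis of the first collective excitation

A measurement returns positions $x_1,\dots,x_N$. We define

$$Y=-\frac h2\sum_l\Big(x_l-\frac\ell2\Big),\qquad X=\frac\ell2+Y,\qquad \phi_X(x)=\tanh x\,\tanh(x-X)\,\tanh(\ell-x). \tag{10}$$

Let $\chi_\Lambda$ be the normalized ground state, and $E_0(\Lambda)<E_1(\Lambda)$ the two lowest eigenvalues, of

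$$\mathcal H_\Lambda=-\tfrac14\partial_Y^2+4\Lambda\cosh2Y. \tag{11}$$

As $\Lambda\to\infty$, $E_0\sim4\Lambda$. As $\Lambda\to0$, the potential becomes a square well of width $d=\ln(1/\Lambda)$, so $E_0\sim\pi^2/4d^2$ and $E_1\sim\pi^2/d^2$.

**Theorem.** *In the limit (5) the following hold.*

*(a) With probability $\simeq1$, the measured positions satisfy $h\,\#\{l:x_l\in I\}\simeq\int_I\phi_X^2$ for all intervals $I$. Uniformly in $x$ and $x'$,*

$$\langle\hat u^\dagger(x)\hat u(x')\rangle\simeq\mathbb E\,\phi_X(x)\phi_X(x'). \tag{12}$$

*(b) The soliton position has three limiting laws.*

1. *If $\Lambda\to\infty$, then $Y\to0$ in probability.*
2. *If $\Lambda\to\Lambda_0\in(0,\infty)$, then $Y$ converges in distribution to the density $\chi_{\Lambda_0}^2$.*
3. *If $\Lambda\to0$, then $Y/\ln(1/\Lambda)$ converges in distribution to the density $2\cos^2\pi s$ on $|s|\le\frac12$.*

Equation (12) displays the phase flip as well as the notch. It also gives the filling of the notch, studied numerically in Ref. [17]. In the three cases, respectively,

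$$F=\frac{\langle\hat\psi^\dagger\hat\psi(L/2)\rangle}{n_0}\;\longrightarrow\;0,\qquad \int\chi_{\Lambda_0}^2(Y)\tanh^2Y\,dY,\qquad 1. \tag{13}$$

Thus the averaged notch is black if and only if $L/\xi-\ln(1/\gamma)\to-\infty$.

### A. Three estimates

The proof rests on three lemmas, which are proved in the appendices. The first concerns only the quasimomenta.

**Lemma 1.** *We have $h\langle H\rangle\simeq\ell-\frac83$ and $E\le(1+o(1))E_0(\Lambda)$.*

The second replaces the quantum field by a random classical one, in the spirit of the c-number substitution [26]. Divide the box into $J$ equal cells of length $\delta$ of order $h^{1/4}$. Let $\hat u_m$ be the average of $\hat u$ over cell $m$, and $N_m$ the number of particles in that cell. Let $W$ be the isometry that expands a state in coherent states of the modes $\hat u_m$ and leaves all other modes untouched. Then $\|(W\Psi)(u_1,\dots,u_J)\|^2$ is a probability density.

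We write $u(x)$ for the piecewise linear function equal to $u_m$ at the cell centres and to zero at the walls. Let $T$ solve (6) with this classical field, and put

$$\mathcal E(u)=\int_0^\ell\big[|u'|^2+(1-|u|^2)^2\big]dx,\qquad \Omega(y,x)=\exp\int_x^y|u|,\qquad \mathcal G=\{\mathcal E\le6\}.$$

We will use the elementary bound $\sup|u|^2\le C(1+\mathcal E)$.

**Lemma 2.** *(a) The mean $\mathbb E\,\mathcal E$ exceeds $\frac{16}3$ by at most a negligible amount, and $\langle\hat u^\dagger(x)\hat u(x')\rangle\simeq\mathbb E\,\bar u(x)u(x')$.*

*(b) The measured positions and $u$ can be realized on one probability space so that $\mathbb E\sum_m\big|hN_m-\delta|u_m|^2\big|\simeq0$.*

*(c) On states $\Phi$ with at most $N+1$ particles, $\|\hat T(y,x;\lambda)\|\le Ce^{\ell+|\lambda|\ell/2}$ for $|\lambda|\le1$. For $|\lambda|\le1/\ell$,*

$$\big\|1_{\mathcal G}\,\Omega^{-1}(W\hat T-TW)\Phi\big\|\le\varepsilon^a\|\Phi\|. \tag{14}$$

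The third lemma is classical. It says that a field whose monodromy matrix is unusually small must contain a black soliton.

**Lemma 3.** *Fix $b>0$. Let $u$ vanish at the walls, with $\mathcal E(u)\le6$ and $\|T(\ell,0;0)\|\le\varepsilon^b\,\Omega(\ell,0)$. Then $\mathcal E(u)\ge\frac{16}3-\varepsilon^a$. If also $\mathcal E(u)\le\frac{16}3+\varepsilon^b$, there are $\theta$ and $X_u$ with*

$$\sup|u-e^{i\theta}\phi_{X_u}|\le\varepsilon^a,\qquad \min(X_u,\ell-X_u)\ge a\ln(1/\varepsilon). \tag{15}$$

*Here $a>0$ depends only on $b$, and $N$ is large.*

### B. Shape of a single realization

By Lemma 1, $E\le C(1+\Lambda)$, which means $\mathcal M\le C\varepsilon e^{2\ell}$. Hence there are $x\le1$ and $y\ge\ell-1$ with $\|\hat T(y,x)\Psi\|^2\le C\varepsilon e^{2\ell}$.

By Lemma 2(b), on $\mathcal G$ we have $\int|u|^2\ge\ell-5$, except with negligible probability. Since $2|u|\ge1+|u|^2-(1-|u|^2)^2$, this gives $\Omega(y,x)\ge e^\ell/C$. By (14), the mean of $\|T\|^2/\Omega^2$ over this event is negligible. Therefore, with probability $\simeq1$, either $\mathcal E>6$ or the first hypothesis of Lemma 3 holds. In both cases $\mathcal E\ge\frac{16}3-\varepsilon^a$.

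Comparing with Lemma 2(a), we find $\mathbb E|\mathcal E-\frac{16}3|\simeq0$. So (15) holds on an event $\mathcal A\subset\mathcal G$ of probability $\simeq1$.

On $\mathcal A$ we have $\int(x-\ell/2)\phi_{X_u}^2\,dx\simeq-2(X_u-\ell/2)$. Lemma 2(b) now shows that $X\simeq X_u$ with probability $\simeq1$, and gives the statement about intervals. The complement of $\mathcal A$ contributes negligibly to $\mathbb E\sup|u|^2$, so (12) follows from Lemma 2(a). This proves part (a). Below we do not distinguish $X$ from $X_u$.

### C. Position of the soliton

We bound $E$ from below by keeping disjoint regions of the integral (9). On $\mathcal A$, up to a constant gauge transformation and an error $\varepsilon^a\Omega$, we have $T(y,x)=\exp(\sigma_1\int_x^y\phi_X)$.

*Confinement.* Take $x\le1$ and $y_0-1\le y\le y_0$, with $y_0\ge\ell/2$. On $\mathcal A\cap\{X\ge y_0\}$ we have $\Omega\ge e^{y_0}/C$ and $\|T\|\ge\Omega/C$. Then (14) gives $\mathbb P(X\ge y_0)\le Ce^{-2y_0}\mathcal M+\varepsilon^a$. Together with the mirror image,

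$$\mathbb P(|Y|\ge s)\le Ce^{-2s}E/\Lambda+2\varepsilon^a. \tag{16}$$

*Potential energy.* Fix $r$ and $s$, and take $x\le r$ and $|y-\ell/2|\le r+s$. On $\mathcal A\cap\{|Y|\le s\}$, $\Omega$ is of order $e^{\ell/2}$. Up to a negligible relative error, the sum of the squared moduli of the entries of $T$ is

$$e^{2|\int_x^y\phi_X|}=\tfrac1{16}\,e^{2X}\operatorname{sech}^2x\,\operatorname{sech}^2(y-X). \tag{17}$$

We apply (14), integrate, and add the mirror region. Since $h^2\Lambda^2e^\ell=16\Lambda$, these two regions contribute to $E$ at least

$$4\Lambda\big(\tanh^2r\;\mathbb E[1_{|Y|\le s}\cosh2Y]-\varepsilon^a\big). \tag{18}$$

*Kinetic energy.* Let $\Lambda$ be bounded, and take $x\le r$ and $y\ge\ell-r$. The unitary $e^{i\omega Y}$ is a Galilean boost: it multiplies $\hat u(x)$ by $e^{ik(x-\ell/2)}$ with $k=\omega h/2$. By (6),

$$e^{i\omega Y}\hat A\,e^{-i\omega Y}=e^{-ik(y-x)/2}\hat A(\lambda=-k)=:\hat A_k.$$

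Lemma 2(c) and Cauchy's estimate give $\|\partial_k^n\hat A_k\|\le C\ell^ne^\ell$ for $n\le2$ at $k=0$. By unitarity the same bound holds at every real $k$. For real $f\in C_c^\infty$, Fourier transformation then yields

$$[f(Y),\hat A]=\frac h{2i}\,\partial_k\hat A_k\big|_{k=0}\,f'(Y)+O(h^2\ell^2e^\ell). \tag{19}$$

We evaluate the derivative classically. For the field $\phi_X$,

$$\partial_\lambda A\big|_{\lambda=0}=-\frac i2\int_x^y\cosh\Big(\int_v^y\phi_X-\int_x^v\phi_X\Big)dv .$$

By (17), the integrand near $v=X$ is $\alpha\operatorname{sech}^2(v-X)$, where

$$\alpha=\tfrac1{32}\,e^\ell\operatorname{sech}x\,\operatorname{sech}(\ell-y).$$

The remaining part of the integral is negligible compared with $e^\ell$, and so is $A$ itself, because $X$ is far from the walls. Hence on $\mathcal A$ we have $\partial_kA_k|_0=i\alpha+O(\varepsilon^ae^\ell)$.

Estimate (14) passes to the derivative by Cauchy's formula. The complement of $\mathcal A$ is controlled by the operator norm. Taking the expectation of (19), we get

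$$\tfrac12h\alpha\,|\mathbb Ef'|-\varepsilon^ahe^\ell\le\big|\langle[f(Y),\hat A]\rangle\big|\le(\mathbb Ef^2)^{1/2}\big(\|\hat A\Psi\|+\|\hat A^\dagger\Psi\|\big).$$

Identity (8) gives $\hat B^\dagger\hat B+\hat C^\dagger\hat C\ge\hat A^\dagger\hat A+\hat D^\dagger\hat D-2$. Therefore

$$\|\hat T\Psi\|^2+2\ge\big(\|\hat A\Psi\|+\|\hat A^\dagger\Psi\|\big)^2\ge h^2\alpha^2\,\mathbb E(f'-f^2)-\varepsilon^ah^2e^{2\ell}.$$

Since $h^4\Lambda^2e^{2\ell}=256$, this region contributes to $E$ at least

$$\tfrac14\tanh^2r\;\mathbb E(f'-f^2)-\varepsilon^a. \tag{20}$$

*The three limits.* In cases 1 and 2, (16) and Lemma 1 show that the laws of $Y$ are tight. Let $\rho$ be a limit point. We let $N\to\infty$ first and then $r,s\to\infty$.

In case 1, (18) and Lemma 1 give $\int\cosh2Y\,d\rho\le1$. So $\rho$ is concentrated at zero.

In case 2 we add (18) and (20). For every $f$,

$$\int\big[\tfrac14(f'-f^2)+4\Lambda_0\cosh2Y\big]d\rho\le E_0(\Lambda_0).$$

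The supremum of $\int(f'-f^2)\,d\rho$ over $f$ is a quarter of the Fisher information. It is finite only if $\rho$ has a density $\chi^2$ with $\chi\in H^1$, and it then equals $\int\chi'^2$. Thus $\langle\chi,\mathcal H_{\Lambda_0}\chi\rangle\le E_0$, which forces $\chi=\chi_{\Lambda_0}$.

In case 3, (16) with $s=d/2$ shows that every limit law of $Y/d$ is supported in $[-\frac12,\frac12]$. Apply (20) to $f(Y/d)/d$. The error stays negligible after multiplication by $d^2$, because $d\le\ell$. Lemma 1 then gives $\int\chi'^2\le\pi^2$ for the square root $\chi$ of the limiting density. With this support, the only possibility is $\chi=\sqrt2\cos\pi s$. This proves part (b). ∎

## IV. Conclusions

We have shown that Gaudin's first collective excitation contains one black soliton in almost every realization, throughout the limit (5). This proves the single-soliton proposal of Ref. [17] in the regime that its simulations could not reach. We have also found the limiting distribution of the soliton position and the filling of the notch.

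The averaged GPE profile is valid only for $L/\xi$ below $\ln(1/\gamma)$, which is about $2\ln N$. For $N=10^4$, the value $\Lambda=1$ is reached at $L\approx16\xi$. In longer boxes the soliton explores everything except a layer of thickness $\frac\xi2\ln(1/\gamma)$ at each wall.

If $\ell/\ln N\to\infty$, the density matrix (12) at the points $s\ell$ and $s'\ell$ tends to $1-4\big|\int_s^{s'}\sin^2\pi v\,dv\big|$. This kernel has unit trace and rank greater than one, so a single soliton fragments the condensate.

The proof does not cover $j\ge3$, or the thermodynamic limit at fixed $\gamma$. For $j\ge3$ we expect (11) to be replaced by a quantum Toda chain with walls, with a threshold at $L/\xi\approx\frac j2\ln(1/\gamma)$. This remains a conjecture.

## Appendix A: Proof of Lemma 1

**1. Density of quasimomenta.** We use the standard energy comparison for logarithmic gases. Put

$$\nu=h\sum_l(\delta_{k_l}+\delta_{-k_l}),\qquad V(k)=\tfrac12\ell k^2-2\pi|k|,\qquad G(k)=-\frac1h\int_0^h\ln|k+is|\,ds.$$

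Equations (3) are the stationarity conditions of the Yang-Yang action [20,27]

$$S=2h\sum_lV(k_l)+2h^2\sum_{l<l'}\big[G(k_l-k_{l'})+G(k_l+k_{l'})\big].$$

It is convex for $0<k_1<\dots<k_N$ and invariant under permutations and sign changes. So the solution of (3) is its global minimum. Since $G\le1-\ln h$, the functional $\mathcal I(\nu)=\int V\,d\nu+\frac12\iint G\,d\nu\,d\nu$ exceeds $S$ by at most a negligible amount.

For $\operatorname{Im}\lambda>0$ let $\kappa=\sqrt{4-\lambda^2}$ with $\operatorname{Re}\kappa>0$, and define $p$ by

$$-ip(\lambda)=\ell\kappa+2\ln\frac{\kappa-2}{\kappa+2}.$$

Its boundary values show that

$$p(\lambda)=\ell\lambda-\int_{-2}^2\frac{\nu_*(k)\,dk}{\lambda-k},\qquad \nu_*=\frac1\pi\Big[\ell\kappa-2\ln\frac{2+\kappa}{2-\kappa}\Big].$$

Expansion at infinity gives $\int\nu_*=2\ell-8=2hN$ and $\int k^2\nu_*=2\ell-\frac{16}3$.

The potential $U=V-\ln|\cdot|*\nu_*$ has derivative $\operatorname{Re}p-2\pi$ for $k>0$. This vanishes on $(0,2)$ and is at least $(\ell-2)\sqrt{k^2-4}$ for $k>2$. We subtract a constant so that $U=0$ on $[-2,2]$.

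The negative part of $\nu_*$ is supported in $|k|\le Ce^{-\ell/2}$ and has negligible $L^2$ norm. If the $k_l$ are drawn independently from the normalized positive part, the mean of $S$ is $\simeq\mathcal I(\nu_*)$. Hence $\mathcal I(\nu)-\mathcal I(\nu_*)\le\varepsilon^a$. Since $\|G+\ln|\cdot|\|_2=O(\sqrt h)$, expanding $\mathcal I$ around $\nu_*$ gives

$$\int U\,d\nu+\int\frac{1-e^{-h|\omega|}}{4h\omega^2}\,|\hat\nu(\omega)-\hat\nu_*(\omega)|^2\,d\omega\simeq0. \tag{A1}$$

Both terms are nonnegative. By the Cauchy-Schwarz inequality, the second term controls the integrals of smooth compactly supported functions against $\nu-\nu_*$. The first controls $\int_{|k|>3}k^2d\nu$. Thus $h\langle H\rangle=\frac12\int k^2d\nu\simeq\ell-\frac83$.

**2. The eigenvalue $t$.** Let $w(\lambda)=e^{-i\ell\lambda}Q(\lambda+ih)/Q(\lambda)$. By (7),

$$t=\Big(1-\frac{ih}{2\lambda}\Big)w+O(1)\qquad\text{for }\operatorname{Im}\lambda\ge h/2. \tag{A2}$$

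We apply (A1) to the test function $1/(\lambda-k)$. For $y=\operatorname{Im}\lambda\ge h$ it gives $\ln w=-ip+O(\varepsilon^a/y+h\ell/y^2)$. Moreover,

$$e^{-ip}=\lambda^4R(\lambda),\qquad R=\frac{e^{\ell\kappa}}{(\kappa+2)^4},\qquad h^4R(0)=\Lambda^{-2}.$$

The function $R$ is analytic and exponentially large in the unit disc. So $t/R-\lambda^4$ is negligible on the unit circle, except on two arcs of negligible length. On those arcs it is at most $e^{C\ell}$, by Lemma 2(c), whose proof does not use Lemma 1. Since its log-modulus is subharmonic, it is negligible for $|\lambda|\le\frac12$.

By Rouché's theorem, $t$ and $t-2e^{-h\ell/2}$ each have exactly four zeros in this disc, all of negligible size. By (7), two zeros of the latter function are $\pm ih/2$. From now on we use the variable $z=\lambda/h$. Dividing out the four zeros gives

$$t=2e^{-h\ell/2}+\Lambda^{-2}\big(z^2+\tfrac14\big)\big(z^2-E\big)\big(1+O(\varepsilon^a)\big) \tag{A3}$$

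whenever $hz$ is negligible. Here we used (9) at $z=0$ to identify the remaining zero in $z^2$ with $E$. The two agree up to a factor $\simeq1$, which plays no role below. In particular, $h^2E\simeq0$.

Put $z_l=k_l/h$, $q(z)=\prod_l(1-z^2/z_l^2)$ and $\vartheta(z)=\sum_{l,\pm}\arctan(z\pm z_l)$. For real $z$, (7) reads

$$t=-\frac{\sqrt{1+4z^2}}{z}\,\frac{|q(z+i)|}{q(z)}\,\sin Z,\qquad Z=h\ell z+\vartheta(z)-\arctan2z. \tag{A4}$$

We have $Z(0)=0$, and Eq. (3) with $n_1=2$ says that $Z(z_1)=2\pi$.

**3. Large $E$.** We show that $E\to\infty$ implies $E\le(4+o(1))\Lambda$. This settles the case $\Lambda\to\infty$, and shows that $E$ is bounded when $\Lambda$ is.

Suppose that $E\to\infty$ and $E\ge(4+\eta)\Lambda$ with $\eta>0$. Let $z_0=\sqrt{E/2}$. By (A3), $\limsup t(z_0)<-2$ and $t(1.1z_0)<0$.

By (A4), $t$ takes a negative and then a positive value in $(0,z_1)$. It is also positive at $z=1/2h$, and it has at most two zeros in $(0,1/2h)$. Hence $z_1>1.1z_0$.

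On $[z_0,1.1z_0]$ we then have $\vartheta'\ge\frac15\sum_{l,\pm}(z_0\pm z_l)^{-2}$, while $\vartheta(z_1)\le5\pi/2$. So this sum is $O(1/z_0)$, and $|q(z_0+i)|/q(z_0)\to1$. Now (A4) gives $|t(z_0)|\le2+o(1)$, a contradiction.

**4. Small $\Lambda$.** Let $\mathcal P(y)=\sum_l2y/(z_l^2+y^2)$. Then

$$\ln w(iy)=h\ell y+\int_y^{y+1}\mathcal P(s)\,ds. \tag{A5}$$

Let $\Lambda\to0$ and fix an integer $M$. Equations (A2) and (A3) hold in a complex neighbourhood of the segment $[i,iM]$. They give $\ln w(iy)\ge2d-C$ and $\partial_y\ln w(iy)=O(1)$ on it.

The second bound implies $\mathcal P(1)\ge\mathcal P(M)-CM$. Since $\mathcal P(s)/s$ decreases, the first implies $\mathcal P(M)\ge\frac M{M+1}(2d-C)$. As $M$ is arbitrary, $\mathcal P(1)\ge(2-o(1))d$.

Term by term,

$$e^{-|z|}\mathcal P(1)\le\vartheta'(z)\le e^{|z|}\mathcal P(1). \tag{A6}$$

So $Z$ first reaches $\pi$ at a point $z_*\le(1+o(1))\pi/2d$, and $z_*<z_1$. There $t=0$. By (A3), $E\le z_*^2+O(\Lambda^2)\le(1+o(1))\pi^2/4d^2$.

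**5. Finite $\Lambda$.** Let $\Lambda\to\Lambda_0$ and, along a subsequence, $E\to E_\infty$. We first show that $E_\infty$ is an eigenvalue of $\mathcal H_{\Lambda_0}$.

By (A2), (A3) and (A5), $\mathcal P(1)$ is bounded. Then (A6) and $Z(z_1)=2\pi$ keep $z_1$ away from zero, so $\sum z_l^{-2}$ is bounded. A subsequence of the polynomials $q$ therefore converges to an even entire function, again called $q$. It has $q(0)=1$ and only real zeros, and $|q(x+iy)|$ is nondecreasing in $|y|$. The limit of (7) is

$$(z^2-E_\infty)\,q=-\Lambda_0^2\,\mathcal D^2q,\qquad \mathcal Dq(z)=\frac{q(z+i/2)-q(z-i/2)}{iz}. \tag{A7}$$

This is a Baxter equation of the type met in Toda chains, where such equations are linked to wave functions by integral transforms [28].

By (A2), $w=q(z+i)/q(z)\sim z^4/\Lambda_0^2$ as $|z|\to\infty$ with $\operatorname{Im}z\ge1$. Continuing the argument from the imaginary axis, where $w>0$, we get

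$$\partial_x\int_1^2\ln|q(x+is)|\,ds=\arg w(x+i)\to-2\pi\qquad(x\to+\infty).$$

Hence $|q(x+iy)|\le e^{-(2\pi-o(1))|x|}$ for $|y|\le1$. Define

$$\chi(Y)=\int_{\mathbb R}q(z)\,K_{2iz}(\varrho)\,z\sinh(2\pi z)\,dz,\qquad \varrho=\sqrt{8\Lambda_0}\,e^Y.$$

The integral converges, since $|K_{2iz}|\le e^{-(\pi-o(1))|\operatorname{Re}z|}$ in horizontal strips. The Kontorovich-Lebedev Plancherel theorem [29] states that $\int|\chi|^2dY$ is a positive constant times $\int|q|^2z\sinh(2\pi z)\,dz$. So $\chi$ is a nonzero element of $L^2$.

Shifting contours shows that $\mathcal D$ is symmetric for the measure $z\sinh(2\pi z)\,dz$. The Bessel functions satisfy

$$\mathcal DK_{2iz}=-\frac4\varrho K_{2iz},\qquad \tfrac14\big(-\partial_Y^2+\varrho^2\big)K_{2iz}=z^2K_{2iz}.$$

Therefore (A7) becomes $\big(-\frac14\partial_Y^2+\frac14\varrho^2+16\Lambda_0^2/\varrho^2\big)\chi=E_\infty\chi$. This is $\mathcal H_{\Lambda_0}\chi=E_\infty\chi$.

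It remains to identify the eigenvalue. At fixed $N$, we can move $\Lambda$ through a compact interval $[\Lambda_1,\Lambda_2]$ containing $\Lambda_0$ in its interior by varying $\ell$. Along this path $E$ is continuous. By the preceding argument, its distance from the spectrum of $\mathcal H_\Lambda$ tends to zero uniformly as $N\to\infty$. By step 4, for small $\Lambda_1$ and large $N$ we have $E<\frac12(E_0+E_1)$ at $\Lambda_1$. The gap $E_1-E_0$ stays positive on the interval, so $E$ cannot leave the lowest branch. Thus $E_\infty=E_0(\Lambda_0)$. ∎

## Appendix B: Proof of Lemma 2

The modes obey $[\hat u_m,\hat u_m^\dagger]=h/\delta$. Moments of $u$ are antinormally ordered expectations, and

$$W\hat u_m^\dagger=\bar u_mW,\qquad \|(W\hat u_m-u_mW)\Phi\|^2=(h/\delta)\|\Phi\|^2. \tag{B1}$$

By Lemma 1, $\mathcal K=\int\|\partial_x\hat u\,\Psi\|^2$ and $\mathcal V=\int\|\hat u^2\Psi\|^2$ satisfy $\mathcal K+\mathcal V\simeq\ell-\frac83$.

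**(a)** By Jensen's inequality, linear interpolation of cell averages does not increase the Dirichlet integral. Reordering the operators then gives $\mathbb E\int|u'|^2\le\mathcal K+Ch\ell/\delta^3$.

Next, replace one factor of $\hat u(x)^2\Psi$ by its cell average. The error has squared $L^2$ norm at most

$$\delta\iint\|\hat u(x)\,\partial_y\hat u(y)\Psi\|^2\,dx\,dy\le\delta\ell\mathcal K.$$

Averaging the other factor can only lower the norm. So $\sum_m\delta\|\hat u_m^2\Psi\|^2\le\mathcal V+\varepsilon^a$. By convexity and reordering, $\mathbb E\int|u|^4\le\mathcal V+\varepsilon^a$.

Part (b) gives $\mathbb E\int|u|^2\simeq\ell-4$. Altogether,

$$\mathbb E\,\mathcal E\le\big(\ell-\tfrac83\big)-2(\ell-4)+\ell+\varepsilon^a=\tfrac{16}3+\varepsilon^a.$$

For $x$ in cell $m$ we have $\|(\hat u(x)-\hat u_m)\Psi\|^2\le\delta\mathcal K$ and $|u(x)-u_m|^2\le\delta\mathcal E$. With (B1), this gives the formula for the density matrix.

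**(b)** Let $N_m^0\le N_m$ be the occupation of the mode $\hat u_m$. Decompose $\Psi$ according to the values of all $N_m$ and $N_m^0$. The images of the components under $W$ remain orthogonal after multiplication by any function of the moduli $|u_m|$. In each component, the numbers $\delta|u_m|^2/h$ are independent gamma variables with mean and variance $N_m^0+1$.

This defines a joint law of the counts and the moduli. We extend it to the positions and to $u$ by conditioning. The Poincaré inequality gives $\mathbb E\sum_mh(N_m-N_m^0)\le\delta^2\mathcal K$. The gamma fluctuations contribute at most $hJ+h\sqrt{J(N+J)}$. Both quantities are negligible.

**(c)** The matrix $\hat T$ is the ordered product of the matrices $\hat T_m$ of the cells. The term of $\hat T_m$ with $n$ field operators has a bounded kernel. Its norm on $N_m$-particle states is therefore at most $C[\delta h(N_m+1)]^{n/2}$. Hence, for $|\lambda|\le1$,

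$$\hat T_m=1+\delta\begin{pmatrix}-i\lambda/2&\hat u_m^\dagger\\ \hat u_m&i\lambda/2\end{pmatrix}+\hat R_m,\qquad \|\hat R_m\Phi\|\le C\delta\,\|(\delta+hN_m)\Phi\|. \tag{B2}$$

The two incomplete cells at the ends of $[x,y]$ differ from the identity by $O(\sqrt{\delta\ell})$ in norm, and they can be dropped.

The matrix $\hat T_m$ conserves $N_m-\sigma_3/2$. Estimating it in each sector gives $\|\hat T_m\Phi\|\le\|g_m\Phi\|$, with

$$g_m=1+\tfrac12\delta|\lambda|+\sqrt{\delta h(N_m+2)}+C\delta(\delta+hN_m).$$

Each $g_m$ commutes with the matrices of all other cells, so $\|\hat T\Phi\|\le C\|\prod_mg_m\Phi\|$. The Cauchy-Schwarz inequality gives $\sum_m\sqrt{\delta h(N_m+2)}\le\ell$, and the norm bound follows.

Let $L_m$ denote the first two terms of (B2) with $u_m$ in place of $\hat u_m$. Put $\omega_m=1+\delta|u_m|+\delta|\lambda|/2$. The isometry $W$ factorizes over the cells. By (B1) and (B2),

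$$\omega_m^{-1}W_m\hat T_m=\omega_m^{-1}L_mW_m+\Delta_m,\qquad \|\Delta_m\Phi\|\le\|\eta_m\Phi\|,\qquad \eta_m^2=C\big[h\delta+\delta^2(\delta+hN_m)^2\big].$$

The first term on the right has norm at most one. Expand the product over $m$. A term with factors $\Delta_m$ in a given set of cells is bounded by $\|\prod\eta_m\Phi\|$, with the product over that set.

We have $J\sum_m\eta_m^2\le\eta^2:=C(h\ell^2/\delta+\delta\ell^3)$. By the Cauchy-Schwarz inequality, all terms with $n$ factors $\Delta_m$ together are at most $\eta^n\|\Phi\|/n!$. Their sum over $n\ge1$ is negligible.

Finally, on $\mathcal G$ the field $u$ is bounded and Hölder continuous. For $|\lambda|\le1/\ell$, the product $\prod\omega_m$ is then comparable to $\Omega$, and $\prod L_m=T+O(\ell\sqrt\delta)\,\Omega$. This proves (14). ∎

## Appendix C: Proof of Lemma 3

We remove the soliton by the double commutation transformation [30] and compare the remainder with the ground state. Let $r=b'\ln(1/\varepsilon)$, with $b'>0$ small compared with $b$. Put $\Sigma=\mathcal E(u)-\frac{16}3$.

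**1. Locating the soliton.** Take $x_1\in[r,2r]$ with $|u(x_1)|\ge\frac12$. For $x\ge x_1$ solve $\zeta'=u\bar\zeta$ with $\zeta(x_1)^2=u(x_1)$. Then $(\bar\zeta,\zeta)$ is propagated by $T$. Define

$$g=\frac{\zeta^2}{\frac12+\int_{x_1}^x|\zeta|^2}=\mu e^{i\beta},\qquad ue^{-i\beta}=\mathsf a+i\mathsf b,$$

with $\mu=|g|$ and real $\beta,\mathsf a,\mathsf b$. Direct differentiation gives

$$g'=\mu(2u-g),\qquad \mu'=\mu(2\mathsf a-\mu),\qquad \beta'=2\mathsf b,\qquad (\ln|\zeta|)'=\mathsf a, \tag{C1}$$

$$\mathsf a'-2\mathsf b^2=\operatorname{Re}(u'e^{-i\beta}),\qquad \mathsf b'+2\mathsf a\mathsf b=\operatorname{Im}(u'e^{-i\beta}). \tag{C2}$$

In particular $\mu\le C$.

Since $\mathsf b^2=(|u|^2-1)+(1-\mathsf a^2)$, the first equation in (C2) bounds $\mathsf a'-2(1-\mathsf a^2)$ in $L^2$. When this is squared, the cross term is a total derivative. So $\mathsf a'$, $1-\mathsf a^2$ and $\mathsf b^2$ are bounded in $L^2$. Squaring the second equation and integrating by parts gives $4\int\mathsf a^2\mathsf b^2\le C+2\int\mathsf a'\mathsf b^2\le C$. Hence $\int\mathsf b^2\le C$.

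It follows that the set $\{|\mathsf a|\le\frac12\}$ is covered by a bounded number of unit intervals, and that $\int(|u|-|\mathsf a|)\le C$. On the other hand, the hypothesis on $T$ gives

$$\int_{x_1}^{\ell-r}(|u|-\mathsf a)\ge b\ln(1/\varepsilon)-Cr\ge\tfrac b2\ln(1/\varepsilon).$$

So $\mathsf a<-\frac12$ on some interval in $[x_1,\ell-r]$ of length at least $a\ln(1/\varepsilon)$. Call its midpoint $x_2$ and its right end $x_3$. On this interval $\mu'\le-\mu$, so $\mu\simeq0$ on $[x_2,x_3]$.

**2. Removing it.** Define

$$v=\begin{cases}-u&\text{on }[0,x_1],\\ u-g&\text{on }[x_1,x_3],\\ u-g(x_3)(1+x_3-x)_+&\text{on }[x_3,\ell].\end{cases}$$

This function is continuous, because $g(x_1)=2u(x_1)$, and it vanishes at the walls. On $[x_1,x_3]$, (C1) gives

$$|u|^2-|v|^2=\mu',\qquad |u'|^2-|v'|^2=\tfrac\mu2\,\partial_x|u+v|^2.$$

The difference of the energy densities of $u$ and $v$ is therefore $\partial_x\big[\frac12\mu|u+v|^2+\frac16\mu^3-2\mu\big]$. With $\rho=|u(x_1)|$, we obtain

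$$\mathcal E(u)\simeq\mathcal E(v)+\tfrac83-\tfrac43(1-\rho)^2(2+\rho). \tag{C3}$$

Let $\varphi$ be the positive solution of $\varphi''=2(\varphi^2-1)\varphi$ that vanishes at the walls. It is an elliptic sine [3], with $\varphi\simeq\tanh x\,\tanh(\ell-x)$ and $\mathcal E(\varphi)\simeq\frac83$. Integration by parts gives the identity [31]

$$\mathcal E(v)=\mathcal E(\varphi)+\mathcal R,\qquad \mathcal R=\int\big[\varphi^2|(v/\varphi)'|^2+(|v|^2-\varphi^2)^2\big]. \tag{C4}$$

Put $I(x)=\int_r^x(1-|u|^2)^2$. Since $|v|=|u|$ on $[r,x_1]$, Eqs. (C3) and (C4) imply

$$\Sigma+\varepsilon^a\ge\tfrac12I(x_1)-C\,I'(x_1).$$

For large $C$ this inequality is trivial when $|u(x_1)|<\frac12$, so it holds on all of $[r,2r]$. It forces $I-2(\Sigma+\varepsilon^a)$ to grow exponentially once it is positive. This function is bounded, so it is at most negligible on $[r,r+1]$. Evaluating it at $r$ gives $\Sigma\ge-\varepsilon^a$, which is the first claim.

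**3. The profile.** Suppose now that $\Sigma\simeq0$. Then $I(r+1)\simeq0$, and we can choose $x_1\in[r,r+1]$ with $\rho\simeq1$. By (C3) and (C4), $\mathcal R\simeq0$. The Cauchy-Schwarz inequality applied to $(v/\varphi)'$ gives $\sup|v-e^{i\theta}\varphi|\simeq0$ for some $\theta$. Rotate $u$ so that $\theta=0$.

On $[x_1,x_3]$ we have $v\simeq1$. Hence $\beta'\simeq-2\sin\beta$ and $\mathsf a\simeq\cos\beta+\mu$. At $x_3$ we have $\cos\beta\le-\frac12+o(1)$. The backward flow contracts exponentially to $\pi$, so $\beta\simeq\pi$ modulo $2\pi$ on $[x_1,x_2]$.

On this interval $(1/\mu)'=(2+O(\varepsilon^a))/\mu-1$. Solving backwards from $x_2$ gives, for some $X_u$,

$$\frac1\mu=\tfrac12\big(1+e^{2(x-X_u)}\big)\big(1+O(\varepsilon^a)\big).$$

Thus $u=v+g\simeq\tanh(x-X_u)$ on $[x_1,x_2]$. Since $\mu(x_1)\simeq2$ and $\mu(x_2)\simeq0$, the point $X_u$ lies at least $a\ln(1/\varepsilon)$ inside this interval. To the left of $x_1$ we have $u\simeq-\varphi$, and to the right of $x_2$ we have $u\simeq\varphi$. This is (15). ∎

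## References

[1] C. J. Pethick and H. Smith, *Bose-Einstein Condensation in Dilute Gases* (Cambridge University Press, 2002).

[2] S. Burger et al., Phys. Rev. Lett. **83**, 5198 (1999).

[3] L. D. Carr, C. W. Clark, and W. P. Reinhardt, Phys. Rev. A **62**, 063610 (2000).

[4] J. Dziarmaga and K. Sacha, arXiv:cond-mat/0202146.

[5] J. Dziarmaga, Phys. Rev. A **70**, 063616 (2004).

[6] D. C. Wadkin-Snaith and D. M. Gangardt, arXiv:1109.4310.

[7] P. T. Nam and R. Seiringer, arXiv:1402.1153.

[8] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963); E. H. Lieb, ibid. **130**, 1616 (1963).

[9] J. Sato, R. Kanamoto, E. Kaminishi, and T. Deguchi, New J. Phys. **18**, 075008 (2016).

[10] A. Syrwid and K. Sacha, Phys. Rev. A **92**, 032110 (2015).

[11] S. S. Shamailov and J. Brand, arXiv:1805.07856.

[12] W. Golletz, W. Górecki, R. Ołdziejewski, and K. Pawłowski, arXiv:1905.04604.

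[13] A. Sarvi, C. Vianello, and J.-S. Caux, arXiv:2610.04492.

[14] K. Kaneko, K. Motegi, and J. Sato, arXiv:2611.25343.

[15] M. Pustilnik and K. A. Matveev, Phys. Rev. B **92**, 195146 (2015).

[16] M. Gaudin, Phys. Rev. A **4**, 386 (1971).

[17] A. Syrwid and K. Sacha, arXiv:1705.09607.

[18] A. Syrwid, arXiv:2009.12554.

[19] B. Reichert, G. E. Astrakharchik, A. Petković, and Z. Ristivojevic, arXiv:1908.08172.

[20] M. Tomchenko, J. Phys. A **50**, 055203 (2017).

[21] V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993); E. Gutkin, Phys. Rep. **167**, 1 (1988).

[22] E. K. Sklyanin, J. Phys. A **21**, 2375 (1988).

[23] N. Kitanine, K. K. Kozlowski, J. M. Maillet, G. Niccoli, N. A. Slavnov, and V. Terras, J. Stat. Mech. (2007) P10009.

[24] J. F. van Diejen and E. Emsiz, arXiv:1602.02152.

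[25] R. L. Hudson and K. R. Parthasarathy, Commun. Math. Phys. **93**, 301 (1984).

[26] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. Lett. **94**, 080401 (2005).

[27] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).

[28] V. Pasquier and M. Gaudin, J. Phys. A **25**, 5243 (1992); N. Iorgov and V. Shadura, arXiv:nlin/0411002.

[29] S. B. Yakubovich, *Index Transforms* (World Scientific, 1996).

[30] G. Teschl, Proc. Amer. Math. Soc. **126**, 2873 (1998).

[31] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).
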